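# A short proof that a Chevalley group and its ring have equivalent Diophantine problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunina, Myasnikov and Plotkin proved that the Diophantine problem in a Chevalley group of rank at least 2 over any commutative ring is Karp equivalent to the Diophantine problem in the ring. Most of their proof is a type-by-type computation of centralizers, first over fields and then over local rings. We replace it with a short argument based on one observation: over every commutative ring, the filtration of the Lie algebra defined by a long root $\beta$ can be recovered from the single operator $x_\beta(1)-1$. We obtain their main theorem and their double centralizer theorem in full generality. We also determine exactly when root subgroups are Diophantine.

## 1. Statements and previous work

Throughout, $\Phi$ is a reduced irreducible root system of rank at least 2, and $B_2$ is counted as $C_2$. The ring $R$ is any commutative ring with 1. Let $\mathbf G\subseteq \mathrm{SL}_n$ be a Chevalley–Demazure group scheme of type $\Phi$, with any weight lattice. The root subgroups $X_\gamma=\{x_\gamma(a):a\in R\}$ generate the elementary group $E(R)$. We fix a *large* subgroup $G$, meaning
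$$E(R)\le G\le \mathbf G(R).$$

A relation on a structure $M$ is *Diophantine* if it is a projection of the solution set of a finite system of equations. An *e-interpretation* of $R$ in $G$ is a surjection from a Diophantine set onto $R$ under which equality, $0$, $1$ and the graphs of the ring operations have Diophantine preimages.

For an enumerated countable set $C\subseteq M$, the problem $\mathcal D_C(M)$ asks whether a given finite system of equations with coefficients in $C$ has a solution in $M$. A *Karp reduction* is a polynomial-time many-one reduction.

The following is the main theorem of Bunina, Myasnikov and Plotkin [BMP].

**Theorem A.**

1. *The ring $R$ is e-interpretable in $G$, using only the constants $x_\gamma(1)$, $\gamma\in\Phi$.*
2. *For countable $A\subseteq R$, the problem $\mathcal D_A(R)$ Karp reduces to $\mathcal D_{C_A}(G)$, where $C_A=\{x_\gamma(a):\gamma\in\Phi,\ a\in A\cup\{1\}\}$.*
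3. *Suppose that $G=\mathbf G(R)$, or that $G=E(R)$ is boundedly generated by root elements. For countable $C\subseteq G$, the problem $\mathcal D_C(G)$ Karp reduces to $\mathcal D_{R_C}(R)$, where $R_C$ is the set of entries of the matrices in $C$.*

The sets $C_A$ and $R_C$ carry the induced enumerations. Thus, for the groups in part 3, the Diophantine problems in $G$ and $R$ are Karp equivalent.

The difficulty lies in the next theorem. Put
$$S_\alpha=\{\beta\in\Phi:\alpha+\beta\notin\Phi\cup\{0\}\},\qquad D_\alpha=C_G\big(\{x_\beta(1):\beta\in S_\alpha\}\big).$$

**Theorem B (double centralizers).** *We have $D_\alpha=Z(G)X_\alpha$, unless $\Phi=C_\ell$ and $\alpha$ is short. In that case, in standard coordinates with $\alpha=\varepsilon_1+\varepsilon_2$,*
$$D_\alpha=Z(G)\,X_\alpha X_{2\varepsilon_1}X_{2\varepsilon_2}.$$

In [BMP] one centralizes all the $x_\beta(1)$ that commute with $x_\alpha(1)$. That centralizer lies in $D_\alpha$, so Theorem B contains their double centralizer theorem.

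### Previous proofs

- Myasnikov and Sohrabi [MS] treated the Diophantine problem in $\mathrm{GL}_n$, $\mathrm{SL}_n$ and related matrix groups.
- Segal and Tent [ST] proved a double centralizer theorem over integral domains, assuming a nontrivial unit in types $E$ and $F_4$. Their proof is short when the domain has at least four units, and then uses torus elements as parameters.
- Bunina, Myasnikov and Plotkin [BMP] treated all commutative rings. They compute with Bruhat normal forms over fields, type by type. They then compute with Gauss decompositions over local rings, again type by type, and finally localize.
- Voronetsky [V] extended e-interpretability to isotropic reductive groups, following the general strategy of [BMP]. He uses Gauss decomposition, the structure theory of subgroup schemes and case-by-case checks on Tits indices.

### What is new

The contribution of this paper is the proof of Theorem B, and through it of Theorem A. Lemma 1 shows, by one argument for all types and all rings, that an element commuting with a long root element $x_\beta(1)$ is block triangular. Lemma 2 then confines $D_\alpha$ to the torus and the root subgroups in a certain cone. This cone contains at most three roots, and usually just one. All that remains of the case analysis is a brief inspection of the cone and two commutators in $G_2$.

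Several ingredients are borrowed. The five-term filtration in Lemma 1 is familiar over fields, from Jacobson–Morozov theory and from the theory of extremal elements [CI]. The point here is to recover it from the group element over an arbitrary ring. Lemma 2 is a form of the standard description of parabolic subgroups by cocharacters [Co], and we prove it. The passage from Theorem B to Theorem A uses Mal'cev's idea of reading multiplication from commutators [M], in the manner of [ST, §3] and [BMP]. No result of [BMP], [ST] or [V] is assumed.

## 2. Standard facts

Let $V$ be the Euclidean space spanned by $\Phi$, and write $s_\gamma$ for the reflection in a root $\gamma$. If there is only one root length, all roots are called long. The long roots span $V$, and the Weyl group $W$ is transitive on the roots of each length. Comparing lengths gives
$$\beta\text{ long and }(\beta,\gamma)\ge0\ \Longrightarrow\ \beta+\gamma\notin\Phi\cup\{0\}.\tag{1}$$

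We use three groups of textbook facts; see [St, §§1–3], [J, Part II, Chapter 1] and [Co]. Let $\mathbf T$ be the split maximal torus and $T=\mathbf T(R)$. For group elements, $[x,y]=xyx^{-1}y^{-1}$. Signs $\pm$ never depend on the ring parameters.

**(F1) Relations.** Each $x_\gamma$ is an injective homomorphism from $(R,+)$. For $t\in T$ we have $tx_\gamma(a)t^{-1}=x_\gamma(\gamma(t)a)$. If $\gamma(t)=1$ for all roots $\gamma$, then $t$ is central in $\mathbf G(R)$.

The element $n_\delta=x_\delta(1)x_{-\delta}(1)^{-1}x_\delta(1)$ conjugates $x_\gamma(a)$ to $x_{s_\delta\gamma}(\pm a)$. Products of the $n_\delta$ give representatives $n_w$ of all $w\in W$.

The groups $X_\gamma$ and $X_\delta$ commute if $\gamma+\delta\notin\Phi\cup\{0\}$. If $\gamma+\delta\in\Phi$, then
$$[x_\gamma(a),x_\delta(b)]=x_{\gamma+\delta}(N_{\gamma\delta}ab)\prod_{\substack{i,j\ge1,\ i+j\ge3\\ i\gamma+j\delta\in\Phi}}x_{i\gamma+j\delta}(c_{ij}a^ib^j).\tag{2}$$
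The product is taken in a fixed order and the $c_{ij}$ are integers. Also $N_{\gamma\delta}=\pm(p+1)$, where $p$ is the largest integer with $\delta-p\gamma\in\Phi$. For $\gamma$ long and $\delta$ short at an angle of $135^\circ$, the formula reads
$$[x_\gamma(a),x_\delta(b)]=x_{\gamma+\delta}(\pm ab)\,x_{\gamma+2\delta}(\pm ab^2).\tag{3}$$

**(F2) The big cell.** Choose any positive system and any order of the factors. The map
$$\big(t,(a_\gamma)\big)\longmapsto\prod_{\gamma<0}x_\gamma(a_\gamma)\cdot t\cdot\prod_{\gamma>0}x_\gamma(a_\gamma)$$
is an isomorphism from $\mathbf T\times\mathbb A^{\Phi}$ onto an open subscheme $\Omega\subseteq\mathbf G$. In particular, the parameters in such a product are unique. The set $U=\prod_{\gamma>0}X_\gamma$ is a subgroup, independent of the order. If $R$ is a field, then $\mathbf G(R)=\bigcup_{w\in W}Bn_wB$, where $B=TU$.

**(F3) The adjoint action.** In the complex simple Lie algebra of type $\Phi$, take the lattice spanned by the Chevalley root vectors $e_\gamma$ and the *coweights*. This is the Lie algebra of the adjoint group scheme. Tensoring with $R$ gives
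$$\mathfrak g=\mathfrak g_0\oplus\bigoplus_{\gamma\in\Phi}\mathfrak g_\gamma,\qquad \mathfrak g_\gamma=Re_\gamma .$$
Here $[e_\gamma,e_{-\gamma}]$ is the coroot of $\gamma$, and $[e_\gamma,e_\delta]=N_{\gamma\delta}e_{\gamma+\delta}$ when $\gamma+\delta\in\Phi$.

Whatever the weight lattice of $\mathbf G$, the group $\mathbf G(R)$ acts on $\mathfrak g$ through the adjoint group. It acts by $R$-linear Lie algebra automorphisms, compatibly with change of ring. The torus preserves each weight space, and $n_we_\gamma=\pm e_{w\gamma}$. The element $x_\gamma(a)$ acts as $\sum_k a^k(\operatorname{ad}e_\gamma)^k/k!$, with the divided powers computed over $\mathbb Z$.

We use coweights for the following reason. Every root $\gamma$ belongs to a base of $\Phi$, so there is an element $d_\gamma\in\mathfrak g_0$ with
$$[d_\gamma,e_\gamma]=e_\gamma .$$

## 3. Two lemmas

Let $\lambda\in V$. Call $g\in\mathbf G(R)$ **$\lambda$-triangular** if its matrix block $\mathfrak g_\mu\to\mathfrak g_\nu$ vanishes whenever $(\nu-\mu,\lambda)<0$, for $\mu,\nu\in\Phi\cup\{0\}$. Equivalently, $g$ maps each submodule $\bigoplus_{(\mu,\lambda)\ge c}\mathfrak g_\mu$ into itself. The following properties are immediate.

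- Products of $\lambda$-triangular elements are $\lambda$-triangular.
- Elements of $T$ are $\lambda$-triangular, and so are elements of $X_\gamma$ when $(\gamma,\lambda)\ge0$.
- If $g$ is triangular for several vectors, it is triangular for every nonnegative linear combination of them.

**Lemma 1.** *If $\beta$ is a long root and $g\in\mathbf G(R)$ commutes with $x_\beta(1)$, then $g$ is $\beta$-triangular.*

*Proof.* Put $e=e_\beta$, $f=e_{-\beta}$ and $h=[e,f]$. Let $\mathfrak g(i)$ be the sum of the $\mathfrak g_\mu$ with $2(\mu,\beta)/(\beta,\beta)=i$. This is a grading, and $\operatorname{ad}h$ acts on $\mathfrak g(i)$ as multiplication by $i$. We must show that $g$ preserves each $F_i=\bigoplus_{j\ge i}\mathfrak g(j)$.

Since $\beta$ is long, the degrees lie between $-2$ and $2$, with $\mathfrak g(-2)=Rf$ and $\mathfrak g(2)=Re$. The roots of degrees $-1$ and $1$ form $\beta$-strings $\{\gamma,\gamma+\beta\}$, on which
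$$[e,e_\gamma]=\pm e_{\gamma+\beta},\qquad [f,e_{\gamma+\beta}]=\pm e_\gamma .$$
There is at least one such string, because $\Phi$ is irreducible of rank at least 2. Fix one.

Let $N$ be the operator $x_\beta(1)-1$ on $\mathfrak g$. Then $Nf=h-e$, and $N=\operatorname{ad}e$ on $F_{-1}$ for reasons of degree. Thus $N\mathfrak g(-1)=\mathfrak g(1)$. Also $NF_0=F_2$, since $Nd_\beta=-e$. The image of $N$ is therefore
$$I=Rh+F_1 .$$
We claim that
$$F_0=\{v:[v,I]\subseteq I\},\qquad F_1=[F_0,I],\qquad F_2=NF_0,\qquad F_{-1}=\{v:Nv\in F_1\}.\tag{4}$$

The third equality has just been proved. For the second, $[F_0,I]\subseteq F_1$ because $[\mathfrak g(0),h]=0$. Equality holds because $[h,\mathfrak g(1)]=\mathfrak g(1)$ and $[d_\beta,e]=e$.

In particular, $F_0$ normalizes $I$. Conversely, suppose that $v\in af+v'+F_0$ normalizes $I$, where $v'\in\mathfrak g(-1)$. The components of degree $-1$ of $[v,h]$ and $[v,e_{\gamma+\beta}]$ are $v'$ and $\pm ae_\gamma$. Both vanish because $I\subseteq F_0$. So $v\in F_0$, which proves the first equality.

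Finally, if $v\in af+F_{-1}$, then $Nv\in ah+F_1$. Moreover $ah=0$ only if $a=0$, since $[ah,e_\gamma]=-ae_\gamma$. This proves the fourth equality.

The formulas (4) define the filtration in terms of $N$ and the Lie bracket alone. The automorphism $g$ commutes with $N$, so it preserves the filtration. ∎

**Lemma 2.** *Let $L$ be a finite spanning subset of $V$, and put*
$$K=\{\gamma\in\Phi:(\gamma,\beta)\ge0\text{ for all }\beta\in L\}.$$
*If $g\in\mathbf G(R)$ is $\beta$-triangular for all $\beta\in L$, then $g\in T\prod_{\gamma\in K}X_\gamma$, with the factors in any prescribed order.*

*Proof.* Since $L$ spans $V$, some positive linear combination $\lambda$ of its elements is orthogonal to no root. Then $g$ is $\lambda$-triangular, and the positive system $\Phi^+=\{\gamma:(\gamma,\lambda)>0\}$ contains $K$.

We first show that $g\in\Omega(R)$. If $R$ is a field, write $g=bn_wb'$ with $b,b'\in B$. Then $n_w$ is $\lambda$-triangular, so $w\Phi^+=\Phi^+$. Hence $w=1$ and $g\in B\subseteq\Omega(R)$. For general $R$, view $g$ as a morphism $\operatorname{Spec}R\to\mathbf G$. By the field case, the open set $g^{-1}(\Omega)$ contains every maximal ideal. It is therefore all of $\operatorname{Spec}R$.

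So we can write
$$g=v\,t\,u'u,$$
where $t\in T$ and $v,u',u$ are products of root elements over $-\Phi^+$, $\Phi^+\setminus K$ and $K$ respectively.

Consider any nontrivial product $y=\prod x_\delta(a_\delta)$ over distinct roots of one sign. Among the roots with $a_\delta\ne0$, choose $\gamma$ with $|(\gamma,\lambda)|$ minimal. Then $\gamma$ is not a sum of two or more of these roots, even with repetitions. Hence the $e_\gamma$-coefficient of $y\,d_\gamma$ is $-a_\gamma\neq0$. It follows that $y$ can be $\mu$-triangular only if $(\gamma,\mu)\ge0$.

Now $v=g(tu'u)^{-1}$ is $\lambda$-triangular and involves only negative roots, so $v=1$. Then $u'=t^{-1}gu^{-1}$ is $\beta$-triangular for every $\beta\in L$ and involves no root of $K$, so $u'=1$. ∎

## 4. Proof of Theorem B

Put $Z=\{t\in G\cap T:\gamma(t)=1\text{ for all }\gamma\in\Phi\}$, a central subgroup of $G$. We prove the theorem with $Z$ in place of $Z(G)$, and then check that the two are equal.

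Let $L$ be the set of long roots $\beta$ with $(\alpha,\beta)\ge0$. It spans $V$, and $L\subseteq S_\alpha$ by (1). Let $K$ be as in Lemma 2, and note that $\alpha\in K$. By Lemmas 1 and 2, every $g\in D_\alpha$ has the form
$$g=tu,\qquad t\in T,\quad u\in\prod_{\gamma\in K}X_\gamma .$$

**Step 1: the set $K$.**

*Suppose that $\alpha$ is long.* Let $\gamma\in K$ make an angle $\theta$ with $\alpha$. Since $\alpha\in L$, we have $\theta\le90^\circ$.

If $\theta=90^\circ$, then $s_\gamma$ preserves $L$ and negates $(\gamma,\cdot)$. This forces $\gamma\perp L$, which is impossible. If $45^\circ\le\theta<90^\circ$, then
$$(\alpha,s_\gamma\alpha)=(\alpha,\alpha)(1-2\cos^2\theta)\ge0.$$
So $s_\gamma\alpha\in L$, although $(\gamma,s_\gamma\alpha)<0$. This is again impossible.

Hence $K=\{\alpha\}$, except that in $G_2$ it may also contain the two roots at $30^\circ$ to $\alpha$.

*Suppose that $\alpha$ is short.* A long root orthogonal to $\alpha$ lies in $L$ together with its negative, so it is orthogonal to $K$. In $G_2$ such roots span $\alpha^\perp$. They also do so in $B_\ell$ ($\ell\ge3$) and $F_4$, where for $\alpha=\varepsilon_1$ they are the roots $\pm\varepsilon_i\pm\varepsilon_j$ with $2\le i<j$. Also $-\alpha\notin K$, because $L$ spans $V$. So $K=\{\alpha\}$ in these types.

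In $C_\ell$, with $\alpha=\varepsilon_1+\varepsilon_2$, we have $L=\{2\varepsilon_1,2\varepsilon_2\}\cup\{\pm2\varepsilon_i:i\ge3\}$. Hence $K=\{\alpha,2\varepsilon_1,2\varepsilon_2\}$.

**Step 2: the extra roots in $G_2$ do not occur.** Let $\alpha=\gamma+\gamma'$ be long, with $\gamma,\gamma'$ its two short neighbours. The short root $\delta=\gamma'-\gamma$ is orthogonal to $\alpha$, and $\gamma',\delta\in S_\alpha$ by (1). Write $u=x_\gamma(a)x_{\gamma'}(b)x_\alpha(c)$. Formula (2) gives
$$[u,x_{\gamma'}(1)]=x_\alpha(\pm3a),\qquad [u,x_\delta(1)]\in x_{\gamma'}(\pm2a)\,X_{\gamma'+\delta}X_\alpha .$$
On the other hand, $u=t^{-1}g$, so $[u,x_\beta(1)]=[t^{-1},x_\beta(1)]\in X_\beta$ for every $\beta\in S_\alpha$. All the roots in the display are positive for the base $\{\gamma-\delta,\delta\}$. Uniqueness in (F2) therefore gives $3a=2a=0$, so $a=0$. Exchanging $\gamma$ and $\gamma'$ gives $b=0$.

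**Step 3: the torus.** We now have $u\in X_\alpha$, or $u\in X_\alpha X_{2\varepsilon_1}X_{2\varepsilon_2}$ in the exceptional case of the theorem.

These root subgroups lie in $D_\alpha$. For $X_\alpha$ this follows from the definition of $S_\alpha$. In the exceptional case, a root $\beta$ with negative first or second coordinate has $\alpha+\beta\in\Phi\cup\{0\}$. So every $\beta\in S_\alpha$ satisfies $(\beta,2\varepsilon_i)\ge0$ for $i=1,2$, and (1) applies.

It follows that $t=gu^{-1}\in D_\alpha$, so $\beta(t)=1$ for all $\beta\in S_\alpha$. The set $S_\alpha$ contains $\alpha$. For each root $\gamma\ne\pm\alpha$, it also contains the last root $\gamma+k\alpha$ of the $\alpha$-string through $\gamma$. Hence $\gamma(t)=1$ for every root $\gamma$, and $t\in Z$.

This proves both formulas with $Z$ in place of $Z(G)$. Finally, for long $\alpha$, uniqueness in (F2) gives
$$Z(G)\subseteq D_\alpha\cap D_{-\alpha}=ZX_\alpha\cap ZX_{-\alpha}=Z .\tag{5}$$
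So $Z(G)=Z$. ∎

## 5. Proof of Theorem A

Here Diophantine definitions in $G$ use only the constants $x_\gamma(1)$. The elements $n_w$ are words in these constants. Diophantine sets are closed under finite intersections, products, projections, and images and preimages under word maps.

Fix adjacent simple roots $\alpha,\beta$, with $\alpha$ long and with $\beta$ short if there are two root lengths. Then $\alpha+\beta=s_\alpha\beta$ has the same length as $\beta$, and $N_{\alpha\beta}=\pm1$.

For each root $\gamma$ put $Y_\gamma=ZX_\gamma$, and define
$$\phi_\gamma:Y_\gamma\to R,\qquad \phi_\gamma(zx_\gamma(a))=a\quad(z\in Z).$$
By (F2), this is a well-defined homomorphism onto $(R,+)$ with kernel $Z$. We show that it is an e-interpretation.

**The domain.** The group $Z$ is Diophantine by (5). By Theorem B, $Y_\gamma$ is the centralizer of finitely many constants, unless $\Phi=C_\ell$ and $\gamma$ is short.

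In that case, compare (3) with $n_\beta x_\alpha(a)n_\beta^{-1}=x_{\alpha+2\beta}(\pm a)$. For a suitable fixed $\eta=\pm1$ we get
$$Y_{\alpha+\beta}=Z\cdot\{[y,x_\beta(1)]\;n_\beta y^{\eta}n_\beta^{-1}:y\in Y_\alpha\}.$$
This set is Diophantine, and so are its conjugates by the $n_w$. Thus every $Y_\gamma$ is Diophantine.

**Addition.** On $Y_\gamma$, equality in $R$ is expressed by $xy^{-1}\in Z$, and addition by $xyz^{-1}\in Z$. The preimages of $0$ and $1$ are $Z$ and $x_\gamma(1)Z$.

**Multiplication.** Let $x\in Y_\alpha$, $y\in Y_\beta$ and $z\in Y_{\alpha+\beta}$. Central factors do not affect commutators. So (2) and uniqueness in (F2) give
$$\phi_{\alpha+\beta}(z)=\phi_\alpha(x)\phi_\beta(y)\iff [x,y]\in z^{N_{\alpha\beta}}\,Z\prod_{i+j\ge3}Y_{i\alpha+j\beta},\tag{6}$$
where the product is indexed and ordered as in (2). The condition on the right is Diophantine.

It remains to move all three variables to one root. Write $\gamma\sim\delta$ if the relation $\phi_\gamma(x)=\phi_\delta(y)$ on $Y_\gamma\times Y_\delta$ is Diophantine. This is an equivalence relation on $\Phi$.

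The condition $n_wx^{\pm1}n_w^{-1}\in yZ$, with the appropriate sign, shows that $\gamma\sim w\gamma$. Putting $y=x_\beta(1)$ in (6) shows that $\alpha\sim\alpha+\beta$. Hence all roots are equivalent, and (6) transfers to any $Y_\gamma$. This proves part 1.

**From $R$ to $G$.** Given a system over $R$, introduce a variable for each subterm. Integer coefficients and exponents written in binary are handled by repeated doubling and squaring. In polynomial time this gives an equisolvable system of equations of the forms
$$x+y=z,\qquad xy=z,\qquad x=y,\qquad x=a\quad(a\in A\cup\{0,1\}).$$
Require each variable to lie in $Y_\alpha$. Replace equations of the first three forms by the fixed Diophantine conditions above, and replace $x=a$ by $x\in x_\alpha(a)Z$. Use fresh auxiliary variables each time.

The resulting system has coefficients in $C_A$. It is solvable in $G$ exactly when the original system is solvable in $R$. This proves part 2.

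**From $G$ to $R$.** The set $\mathbf G(R)\subseteq R^{n^2}$ is defined by finitely many polynomial equations over $\mathbb Z$. If $E(R)$ is boundedly generated by root elements, it is a product of finitely many copies of $\prod_{\gamma\in\Phi}X_\gamma$. It is then the image of a polynomial map with integer coefficients. In both cases $G$ is a Diophantine subset of $R^{n^2}$.

Given a system over $G$, reduce it as before to equations $xy=z$, $x=y$ and $x=c$ with $c\in C\cup\{1\}$. Replace each variable by a matrix of $n^2$ ring variables, required to lie in $G$. Replace each equation by its $n^2$ entries. This takes polynomial time and preserves solvability in both directions, which proves part 3. ∎

## 6. Complement: when root subgroups are Diophantine

This section is not needed for Theorems A and B. In [BMP] the ring is interpreted on $X_\gamma$ itself, except for $\mathrm{Sp}_4$ over rings without $1/2$, where an auxiliary set is used. We recover these forms of the result too.

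Keep $\alpha,\beta$ as in Section 5. The word map $y\mapsto[y,x_\beta(1)]$ sends $Y_\alpha$ onto the Diophantine set
$$Q=\{[x_\alpha(a),x_\beta(1)]:a\in R\}.$$
Its fibres are the cosets of $Z$. So $\phi_\alpha$ induces a bijective e-interpretation $Q\to R$ in every type. In type $C_2$, up to sign conventions, $Q$ is the auxiliary set of [BMP].

Also, $\phi_\gamma$ restricts to an e-interpretation on $X_\gamma$ whenever $X_\gamma$ is Diophantine. The exact criterion is as follows.

**Theorem C.** *Every $X_\gamma$ is Diophantine in $G$, with constants $x_\delta(1)$, unless all three of the following hold: $\Phi=C_2$, $Z(G)\neq1$, and $\mathbb F_2$ is a quotient of $R$. If all three hold, no $X_\gamma$ is Diophantine, even with arbitrary constants.*

*Proof.* If $Z=1$, then $X_\gamma=Y_\gamma$. This covers $G_2$, where the root and weight lattices coincide, so assume $\Phi\ne G_2$.

It suffices to find one Diophantine root subgroup. Root subgroups of the same length are conjugate under the $n_w$. If there are two lengths, they are represented by $\alpha+\beta$ and $\alpha+2\beta$. Call these $\rho,\sigma$ in either order. Then (3) gives $X_\sigma=Y_\sigma\cap QX_\rho$.

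If $\Phi\ne C_2$, two simple roots $\gamma,\delta$ are joined by a single edge of the Dynkin diagram. Then $X_{\gamma+\delta}=\{[y,x_\delta(1)]:y\in Y_\gamma\}$ is Diophantine. Up to this point the argument is that of [ST] and [BMP].

Now let $\Phi=C_2$, and suppose that $\mathbb F_2$ is not a quotient of $R$. No maximal ideal contains all the elements $b^2-b$, so we can write $1=\sum_{i=1}^m r_i(b_i^2-b_i)$. Consider the Diophantine set
$$P=Y_{\alpha+2\beta}\cap\big(\{[x,y]:x\in Y_\alpha,\ y\in Y_\beta\}\cdot Q\big).$$
By (3) and (F2), it lies in $X_{\alpha+2\beta}$. As in the classical proof that $E(R)$ is perfect, we have
$$[x_\alpha(a),x_\beta(b)]\,[x_\alpha(-ab),x_\beta(1)]=x_{\alpha+2\beta}\big(\pm a(b^2-b)\big),$$
and all these elements lie in $P$. Hence $X_{\alpha+2\beta}$ is the product of $m$ copies of $P$, and is Diophantine.

Finally, suppose that all three conditions hold. Then $\mathbf G\cong\mathrm{Sp}_4$, and $Z$ contains an element $z$ of order 2. The group $\mathrm{Sp}_4(\mathbb F_2)\cong S_6$ is generated by the $x_\gamma(1)$. By conjugacy and (3), they all have the same sign, so they are all odd permutations. Reduction to $\mathbb F_2$ therefore gives a homomorphism $\chi:G\to\{1,z\}$ with $\chi(x_\gamma(1))=z$ for every $\gamma$.

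We apply the standard preservation argument of universal algebra. The map
$$\psi:G\times G\to G,\qquad \psi(g,g')=g\,\chi(g)\chi(g')$$
is a homomorphism with $\psi(g,g)=g$. Applied coordinatewise to two solutions of a system with arbitrary constants, it gives another solution. So every Diophantine subset of $G$ is closed under $\psi$. But $\psi(1,x_\gamma(1))=z\notin X_\gamma$. ∎

In particular, the root subgroups of $\mathrm{Sp}_4(\mathbb Z)$ are not Diophantine. The abstract of [BMP] states without qualification that root subgroups are Diophantine, while the propositions in its body make an exception for $\mathrm{Sp}_4$. Theorem C shows that an exception is necessary. This does not affect their main theorem.
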